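# Spontaneous emergence of heavy tails in partially coherent waves: the stationary kurtosis at arbitrary nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random waves with a JONSWAP spectrum develop similar heavy tails in a water tank and in an optical fiber. In both, the normalized fourth moment $\kappa$ of the envelope settles above the Gaussian value 2. Existing theories describe this plateau for weak or very strong nonlinearity, or assume relaxation to a soliton gas. Here we determine it for the focusing nonlinear Schrödinger equation at any strength of the nonlinearity, with no assumption on the dynamics. The input is Gaussian, and its spectrum has an arbitrarily weak noise floor. We prove that the distance average of $\kappa$ converges as the record length grows. The limit is 2 plus two nonnegative terms, both determined by the Lyapunov exponent of the Zakharov–Shabat problem at the input. The first term is strictly positive, so the plateau always exceeds the Gaussian value.

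## I. Introduction

The energy of a wind sea is spread over a band of frequencies, commonly modeled by the JONSWAP spectrum [1]. A linear superposition of many independent components is Gaussian. Its intensity is then exponentially distributed, and the normalized fourth moment of its envelope, the kurtosis, is $\kappa=2$. Values above 2 are the usual indicator of an excess of rogue waves.

Nonlinearity changes these statistics. For long-crested waves the basic model is the focusing nonlinear Schrödinger equation (NLSE), which also governs light in a fiber. El Koussaifi *et al.* [2] launched matched JONSWAP spectra into a tank and a fiber, with ratios $\epsilon\simeq0.25$ and $0.5$ of the linear to the nonlinear length. In both media $\kappa$ rose from 2 to a plateau, close to 2.4 in the weaker case.

The plateau has been computed in two limits. For small $\epsilon$ it follows from the four-wave closure of Janssen [3]. For $\epsilon\to\infty$, simulations give $\kappa=4$ [4]. Congy *et al.* [5] derived this value from a general formula for the kurtosis of a soliton gas. Congy and El [6] recently obtained the whole intensity distribution in the same limit. Both derivations assume that the field becomes a soliton gas, a statement formulated as a conjecture in [6]. Generalized hydrodynamics [7] likewise assumes relaxation to an equilibrium ensemble.

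At a general finite $\epsilon$, to our knowledge, neither the existence of the plateau nor the sign of $\kappa-2$ has been established. Energy conservation ties $\kappa-2$ to the change of bandwidth [8], but fixes the sign of neither. The formula of [5] is a difference of two terms, and its sign has been examined in particular cases, such as circular condensates [9].

Here we prove that, for every $\epsilon>0$, the plateau defined by averaging over distance is

$$
\kappa_\infty=2+\frac{32}{3N^2}\int\gamma^3\,d\rho+\frac{16}{\pi N^2}\,\mathcal E>2. \tag{1}
$$

In this formula $N$ is the mean power and $\mathcal E\ge0$ is the minimum of a quadratic functional. The quantities $\gamma$ and $\rho$ are the Lyapunov exponent and the density of states of the Zakharov–Shabat problem for the input wave.

Section II fixes the equation, Section III defines the observables, and Section IV specifies the spectra. Section V contains the spectral analysis. The theorem is stated, proved and discussed in Section VI.

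## II. A unifying description

In deep water and in a fiber with anomalous dispersion, the envelope obeys $iA_z=\frac12\beta_2A_{tt}-\chi^{(3)}|A|^2A$ with $\beta_2\chi^{(3)}<0$. After rescaling, and complex conjugation in the case of water waves, both problems become

$$
iA_z+A_{tt}+2|A|^2A=0. \tag{2}
$$

For a spectrum of power $N$ and width $\Delta\omega$, the parameter of [2] is $\epsilon=2N/\Delta\omega^2$.

We take $A$ to be $T$-periodic in $t$ and write $\langle\cdot\rangle$ for the mean over a period. Solutions with $H^1$ data are global. They conserve $\langle|A|^2\rangle$ and $\langle|A_t|^2-|A|^4\rangle$, and remain bounded in $H^1$.

Equation (2) is the compatibility condition of the system [10]

$$
\psi_t=(-i\lambda\sigma_3+V)\psi,\qquad
\psi_z=(-2i\lambda^2\sigma_3+2\lambda V+i\sigma_3V_t+i|A|^2\sigma_3)\psi, \tag{3}
$$

where $V=\begin{pmatrix}0&A\\-\bar A&0\end{pmatrix}$ and the $\sigma_j$ are the Pauli matrices. We use only $t$-averaged consequences of the second equation. These extend from smooth to $H^1$ solutions by approximation.

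Throughout, $\lambda=\xi+i\eta$ lies in the upper half-plane $\mathbb H$. Gradients refer to $(\xi,\eta)$, and $\nabla^\perp f=(f_\eta,-f_\xi)$. Integrals with no indicated measure are area integrals over $\mathbb H$.

Let $\Phi$ be the transfer matrix of the first equation over an interval of length $\ell$. It has determinant 1 and $V$ is anti-Hermitian. Therefore

$$
1\le\|\Phi^{\pm1}\|\le e^{\eta\ell},\qquad
\|\Phi[A]-\Phi[A']\|\le e^{\eta\ell}\|A-A'\|_{L^1}. \tag{4}
$$

## III. Statistical properties of random waves

The input is $A(0,t)=\sum_kc_ke^{i\omega_kt}$, with $\omega_k=2\pi k/T$. The $c_k$ are independent circular Gaussian variables with $\mathbb E|c_k|^2=2\pi S(\omega_k)/T$, and $N=\int S\,d\omega$. Our observable is

$$
\kappa(T,Z)=\frac1Z\int_0^Z\frac{\mathbb E\langle|A|^4\rangle}{(\mathbb E\langle|A|^2\rangle)^2}\,dz .
$$

For a single realization, $Q^-$ and $Q^+$ denote the lower and upper limits of $Z^{-1}\int_0^Z\langle|A|^4\rangle dz$ as $Z\to\infty$.

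Now consider the stationary Gaussian process on the whole line with spectrum $S$. Put $L_\ell(\lambda)=\mathbb E\log\|\Phi\|$ for an interval of length $\ell$. The Lyapunov exponent and the density of states are

$$
\gamma(\lambda)=\lim_{\ell\to\infty}L_\ell(\lambda)/\ell,\qquad \rho=\Delta\gamma/2\pi .
$$

The limit exists by subadditivity. It is subharmonic, as a decreasing limit along $\ell=2^n$, and $0\le\gamma\le\eta$. Thus $\rho$ is a positive measure on $\mathbb H$. Finally, we set

$$
\mathcal E=\inf_w\int\gamma^2\,|\nabla w-\nabla^\perp\gamma|^2. \tag{5}
$$

The infimum runs over real $w\in H^1_{\rm loc}(\mathbb H)$ such that $\gamma|w-\xi|\le C\sqrt{\eta(\eta-\gamma)}$ for some $C$. None of $\gamma$, $\rho$, $\mathcal E$ involves solving the NLSE.

## IV. The JONSWAP spectrum

We assume that $S$ is continuous and that

$$
c\,(1+\omega^2)^{-p}\le S(\omega)\le C\,(1+|\omega|)^{-q} \tag{S}
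$$

for some $c,C>0$, some integer $p$ and some $q>3$.

The JONSWAP spectrum is continuous and decays as the fifth power of the frequency, so it satisfies the upper bound. As a function of the detuning $\omega$ it vanishes on a half-line. It satisfies (S) once a floor $c(1+\omega^2)^{-p}$ is added, where $c$ may be arbitrarily small and $p$ arbitrarily large. No restriction is placed on the power, the width or the peak enhancement. The floor is used only in Section V B.

Under (S), the periodic input converges in law on bounded intervals to the process on the line. Indeed, its covariances are Riemann sums and $\mathbb E|A_t|^2$ is bounded. Also $\langle|A|^2\rangle\to N$ in probability, since its variance is $O(1/T)$. The Gaussian moment bounds show that

$$
\Gamma=1+K_0+\langle|A(0,\cdot)|^{10}\rangle,\qquad K_0=\langle|A_t(0,\cdot)|^2\rangle,
$$

has all its moments bounded uniformly in $T$.

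## V. Spectral setups

### A. The propagation problem

In this subsection we fix one periodic $H^1$ solution, and $N,\gamma,\rho$ refer to that solution. Thus $N=\langle|A|^2\rangle\le\Gamma$. With $M$ the transfer matrix over one period, $T\gamma$ is the logarithm of the spectral radius of $M$:

$$
\gamma=\frac1{2\pi T}\int_0^{2\pi}\log|\operatorname{tr}M-2\cos\theta|\,d\theta . \tag{6}
$$

This function is continuous, subharmonic and independent of $z$, and $0\le\gamma\le\eta$. Put $\rho=\Delta\gamma/2\pi$ and $u=\eta-\gamma$.

Choose a sequence $Z\to\infty$ along which the average of $\langle|A|^4\rangle$ tends to $\bar Q$, equal to $Q^+$ or $Q^-$. Set

$$
D=(\bar Q-2N^2)/16 .
$$

We write $f\lesssim g$ if $f\le C\Gamma^ng$ with absolute constants $C,n$. Constants in $O(\cdot)$ may depend on the solution.

We first construct a growth rate $\nu$ in the direction of propagation. In finite-gap theory, $\gamma$ and $\nu$ correspond to the imaginary parts of the quasi-momentum and the quasi-energy [11,12]. Given $\nu$, define the field $F=\gamma\nabla\nu-\nu\nabla\gamma-\gamma^2\nabla^\perp\gamma$ in the weak sense:

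$$
(F,Y)=-\int\left[\nu(\gamma\operatorname{div}Y+2Y\cdot\nabla\gamma)+\gamma^2\,Y\cdot\nabla^\perp\gamma\right]. \tag{7}
$$

Test functions and fields are smooth and compactly supported in the closed half-plane. Let $G(\lambda,\mu)=\log|(\lambda-\bar\mu)/(\lambda-\mu)|$.

**Lemma 1.** *There are a real function $\nu$ and a number $b>0$ with the following properties.*

*(i) $|\nu-\xi\gamma|\le(N\eta u/2)^{1/2}$.*

*(ii) For $\eta>b$, $\gamma=\operatorname{Im}g$ with $g$ holomorphic, and $h=\nu-\operatorname{Im}(g^2/2)$ is harmonic. Moreover,*

$$
g=\lambda+\frac N{2\lambda}+O(|\lambda|^{-1}\eta^{-1}),\qquad h=D\operatorname{Im}\lambda^{-2}+O(|\lambda|^{-2}\eta^{-1}).
$$

*(iii) $u=\int G(\cdot,\mu)\,d\rho(\mu)$ and $\int\eta\,d\rho=N/4$. Both $\int|\nabla u|^2$ and $\int_{\mathbb R}u\,d\xi$, for each $\eta$, are at most $\pi N/2$.*

*(iv) $(F,\nabla\zeta)=0$ for every test function $\zeta$.*

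*Proof.* (i) On a small disc where $(\operatorname{tr}M)^2\ne4$, system (3) has two Floquet solutions $\psi^\pm$, holomorphic in $\lambda$, with determinant 1. The product $\|\psi^+\|\|\psi^-\|$ is the norm of an eigenprojector of the period matrix based at $(t,z)$. By (4), it lies between 1 and a constant independent of $(t,z)$. Hence the functions

$$
\nu_Z^\pm=\frac1{4Z}\big\langle\log\|\psi^\pm\|\big\rangle\Big|_{z=0}^{z=Z}
$$

are subharmonic up to $O(1/Z)$, and their sum is $O(1/Z)$.

With $n=(|\psi_1|^2-|\psi_2|^2)/\|\psi\|^2$, the Hermitian parts of the matrices in (3) give

$$
\partial_t\log\|\psi\|=\eta n,\qquad
\big|\partial_z\log\|\psi\|-4\xi\eta n\big|\le2\eta|A|\sqrt{1-n^2}. \tag{8}
$$

So the $\nu_Z^\pm$ are locally bounded. Along a subsequence, common to a countable cover by discs, they converge almost everywhere to subharmonic functions with zero sum. These limits are therefore harmonic.

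Off the null set $\{\gamma=0\}$, let $\nu$ be the limit for the solution that grows with $t$. On each disc, $(\gamma,\nu)$ is then a pair of harmonic functions multiplied by a common sign. For the growing solution $\langle n\rangle=\gamma/\eta$. The Cauchy–Schwarz inequality in (8) gives $|\nu-\xi\gamma|\le\frac12\sqrt{N(\eta^2-\gamma^2)}$, which implies (i).

(ii) Take $b>2\sup_{z,t}|A|$. The ratio $m=\psi_2/\psi_1$ satisfies

$$
m_t=2i\lambda m-\bar A-Am^2 .
$$

For $\eta>b$ the unit disc is invariant, so there is a periodic solution in it. Examining the maximum of $|m|$ gives $|m|\le b/2\eta$. Its growth rate $\eta+\operatorname{Re}\langle Am\rangle$ is positive, so $\gamma=\operatorname{Im}g$ with $g=\lambda+i\langle Am\rangle$.

Write $m=\bar A/2i\lambda+m_1$. The inverse of $\partial_t-2i\lambda$ has $L^2$ norm at most $1/2\eta$. Hence, uniformly in $z$,

$$
\langle|m_1|^2\rangle^{1/2}\le\frac{\langle|A_t|^2\rangle^{1/2}}{4|\lambda|\eta}+O(|\lambda|^{-1}\eta^{-2}).
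$$

This gives the expansion of $g$, and also $\langle A^2m^2\rangle=-\langle|A|^4\rangle/4\lambda^2+O(|\lambda|^{-2}\eta^{-1})$.

Integration by parts in $t$ yields

$$
\langle A_tm\rangle=N-2i\lambda\langle Am\rangle+\langle A^2m^2\rangle. \tag{9}
$$

Insert (9) in $\partial_z\log\psi_1=-2i\lambda^2+i|A|^2+(2\lambda A+iA_t)m$. We obtain

$$
\tfrac14\partial_z\langle\log|\psi_1|\rangle=\operatorname{Im}\left[\tfrac12g^2-\tfrac12(g-\lambda)^2-\tfrac14\langle A^2m^2\rangle\right].
$$

Averaging over $z$ gives the expansion of $h$.

(iii) Take the real part of (9) at $z=0$ and $\lambda=i\tau$. Since $\operatorname{Re}\langle A_t\bar A\rangle=0$,

$$
\tau u(i\tau)\to\frac N2,\qquad u(i\tau)\ge\frac N{2\tau}-\frac{K_0}{8\tau^3}-O(\tau^{-4}). \tag{10}
$$

The function $u$ is superharmonic and $0\le u\le\eta$. Its greatest harmonic minorant is therefore a multiple of $\eta$, and it vanishes by (10). So $u$ is the Green potential of $\rho$.

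The measure $\rho$ is supported in $\eta\le b$, and

$$
G(i\tau,\lambda)=\operatorname{artanh}\frac{2\tau\eta}{\tau^2+|\lambda|^2}. \tag{11}
$$

With (10), monotone convergence gives $\int\eta\,d\rho=N/4$. The last two bounds follow from $\int|\nabla u|^2=2\pi\int u\,d\rho$ and $\int G\,d\xi=2\pi\min(\eta,\operatorname{Im}\mu)$.

(iv) The last term of (7) vanishes for $Y=\nabla\zeta$, because $\gamma^2\nabla^\perp\gamma=\nabla^\perp(\gamma^3/3)$ and $\gamma=0$ on $\mathbb R$. The other terms are unchanged by a common change of sign of $(\gamma,\nu)$, and they integrate to zero for a harmonic pair. This proves (iv) when $\zeta$ vanishes near $\mathbb R$ and near the zeros of $(\operatorname{tr}M)^2-4$.

These zeros are discrete and $\gamma$ vanishes at them. Cutting out a disc $U$ around one of them costs $O(\sup_U\gamma+\|\nabla\gamma\|_{L^2(U)})$, which tends to zero with the radius. Cutting out the strip $\eta<\delta$ costs $O(\sqrt\delta)$, since locally $\gamma,\nu=O(\eta)$ and $\nabla\gamma\in L^2$. ∎

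Next we bound the tails of $\rho$ uniformly in $T$. Let $\Sigma_R=\{\lambda\in\mathbb H:R\le|\lambda|\le4R\}$.

**Lemma 2.** *We have $\int\eta|\lambda|^2d\rho\lesssim1$, and $\int_{\Sigma_R}\eta^3d\rho\lesssim1/R$ for $R\ge1$.*

*Proof.* We first show that the boxes $\mathcal B=\{\eta\ge\tau,\ |\xi-\xi_0|\le\tau/2\}$ satisfy

$$
\rho(\mathcal B)\lesssim\tau^{-9}. \tag{12}
$$

The argument adapts the reduction to the real part used by Frank, Laptev, Lieb and Seiringer [13].

By (6), $T\rho(\mathcal B)$ is the $\theta$-average of the number $n_\theta$ of zeros of $\operatorname{tr}M-2\cos\theta$ in $\mathcal B$. For almost every $\theta$ these zeros are simple. They are eigenvalues of $\mathcal L=i\sigma_3\partial_t-i\sigma_3V$ with Bloch phase $\theta$, at $z=0$.

Let $H=i\sigma_3\partial_t-\xi_0$. Since $\sigma_3V$ is Hermitian with square $|A|^2$, the real part of $(\mathcal L-\xi_0)^2$ is $H^2-|A|^2$. On $\mathcal B$ we have $\operatorname{Re}(\lambda-\xi_0)^2\le-3\tau^2/4$. Take the trace over the span of the eigenvectors, in an orthonormal basis that makes $\mathcal L$ triangular. This gives

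$$
n_\theta\,\tau^2/4\le\operatorname{tr}(H^2+\tau^2/4-W)_-,\qquad W=|A|^2\mathbf 1_{|A|>\tau/2}.
$$

By the Birman–Schwinger principle, the operator on the right has at most $\operatorname{tr}[W^2(H^2+\tau^2/4+e)^{-2}]$ eigenvalues below $-e$. The $\theta$-average of this trace is $\frac12T\langle W^2\rangle(\tau^2/4+e)^{-3/2}$. Integrating over $e>0$ gives $\rho(\mathcal B)\le C\tau^{-3}\langle W^2\rangle$, and (12) follows.

From (11), for large $\tau$ and on the support of $\rho$,

$$
\tau^3\left[\frac{2\eta}\tau-G(i\tau,\lambda)\right]\ge\frac{2\eta|\lambda|^2\tau^2}{\tau^2+|\lambda|^2}-3\eta^3 .
$$

Together with (10), this gives $2\int\eta|\lambda|^2d\rho\le K_0/8+3\int\eta^3d\rho<\infty$.

Where $\eta\le|\xi|/2$ we have $3\eta^3\le\frac35\eta|\lambda|^2$, which is absorbed on the left. In the cone $\eta>|\xi|/2$, the part $\eta\le1$ contributes at most $N/4$ to $\int\eta^3d\rho$. Each dyadic layer above it is covered by eight boxes, and (12) is summable. This proves the first bound.

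In $\Sigma_R$, the part $\eta\le\sqrt R$ contributes $\lesssim R\cdot R^{-2}$ by the first bound. The rest is covered by at most $C\sqrt R$ boxes with $\tau=\sqrt R$, and contributes $\lesssim R^3R^{1/2}R^{-9/2}$. ∎

We can now recover $D$ from the values of $\nu$ in a bounded region. Let $\chi$ be the square of a smooth nonincreasing function equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put $\chi_R=\chi(|\lambda|/R)$ and

$$
x+iy=\lambda+\frac N{2\lambda},\qquad r=\nu-x\gamma,\qquad v=y-\gamma,
$$

$$
Y_R=x\nabla\chi_R-\tfrac y3\nabla^\perp\chi_R,\qquad B(R)=-(F,Y_R).
$$

**Lemma 3.** *For $R\ge2\sqrt\Gamma$,*

$$
|B(R)-\pi D|\lesssim1/R,\qquad\|r\|_{L^2(\Sigma_R)}\lesssim R,\qquad\|\eta v\|_{L^2(\Sigma_R)}\lesssim1 .
$$

*Proof.* All norms are taken on $\Sigma_R$. Lemma 1(i) and (iii) give $|r|\lesssim\eta$ and $\|r\|_2\lesssim R$.

Write $v=v_1+v_2$, where $v_2$ is the Green potential of the part of $\rho$ in $|\mu|>R/2$. That part has $\int\operatorname{Im}\mu\,d\rho\lesssim R^{-2}$, by Lemma 2. For $|\mu|\le R/2$ use

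$$
G=-\sum_{k\ge1}\tfrac2k\operatorname{Im}\mu^k\operatorname{Im}\lambda^{-k}.
$$

The term $k=1$ cancels $\eta-y$ up to $\lesssim R^{-3}$, and we find $|v_1|+R|\nabla v_1|\lesssim R^{-2}$.

With $d=|\lambda-\mu|$ and $\eta'=\operatorname{Im}\mu$, we have $G\le\log(1+2\min(\eta,\eta')/d)$ and $|\nabla G|=2\eta'/(d|\lambda-\bar\mu|)$. On $\Sigma_R$ it follows that

$$
\eta G\le\eta'\,[2+\log(1+8R/d)],\qquad\eta|\nabla G|\le2\eta'/d .
$$

Hence $\|\eta v_2\|_2+\|\eta\nabla v_2\|_1\lesssim1/R$. The energy identity in the proof of Lemma 1(iii), with $v_2\le\eta$, gives $\|\nabla v_2\|_2\lesssim1/R$. In particular $\|\eta v\|_2\lesssim1$ and $\|\nabla v\|_2\lesssim1/R$.

Since $\nabla x=\nabla^\perp y$, for $Y$ supported away from the origin (7) becomes

$$
(F,Y)=\int\left[\gamma^2Y\cdot\nabla^\perp v-r(\gamma\operatorname{div}Y+2Y\cdot\nabla\gamma)\right]. \tag{13}
$$

Let $\zeta=\chi_{2R}-\chi_R$ and $X=y^{-2}\nabla^\perp(y^3\zeta/3)$. Then $Y_{2R}-Y_R=\nabla(x\zeta)-X$, with $|X|+R|\operatorname{div}X|\le C$ and $\operatorname{div}(y^2X)=0$. Lemma 1(iv) and (13), with $\gamma=y-v$, give

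$$
B(2R)-B(R)=\frac{2\pi}3\int y^3\zeta\,d\rho+\int r\,(v\operatorname{div}X+2X\cdot\nabla v)-\int(y+\gamma)\,v\,X\cdot\nabla^\perp v .
$$

Each term is $\lesssim1/R$:

- For the first, use Lemma 2.
- For the second, use $\|r\|_2\lesssim R$ against $v_1$ and $|r|\lesssim\eta$ against $v_2$.
- The third is at most $C\|\eta v\|_2\|\nabla v\|_2$.

These bounds are summable over dyadic radii. It remains to show that $B(R)\to\pi D$ for the fixed solution.

Split $Y_R$ with a smooth cutoff in $\eta$ that passes from 1 to 0 between $2b$ and $3b$. The lower part $Y'$ is supported in a region of area $O(R)$. There $Y'=O(1)$, while $\operatorname{div}Y'$ and $Y'\cdot\nabla y$ are $O(1/R)$. By (13), $(F,Y')$ is bounded by a constant times the integral of $|\nabla v|+|r|/R$ over this region. This is $O(R^{-1/2})$, by the bound on $\|\nabla v\|_2$ and Lemma 1(i), (iii).

For $\eta\ge2b$, Lemma 1(ii) and the gradient estimate for harmonic functions give

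$$
F=\gamma\nabla h-h\nabla\gamma=\eta^2\nabla\!\left(-2D\xi/|\lambda|^4\right)+O(|\lambda|^{-2}\eta^{-1}).
$$

The error contributes $O(R^{-1}\log R)$. In polar coordinates, the contribution of the main term tends to

$$
D\int_0^\pi\left(6\sin^2\alpha\cos^2\alpha+\tfrac23\sin^4\alpha\right)d\alpha=\pi D. \qquad ∎
$$

### B. The input problem

We return to the notation of Section III and write $\gamma_T$ for the exponent (6) of the random periodic input. Positivity of Lyapunov exponents for independent matrices goes back to Furstenberg [14], and $\gamma$ is known explicitly for white noise [15]. For a correlated input we extract independent variables from the noise floor.

Call an interval $(t_j,t_j+\delta)$ a *window*. Fix $\varphi\in C_c^\infty(0,\delta/2)$ with $\varphi\ge0$ and $\int\varphi=1$. By (S), the Cameron–Martin norm of the input is at most a constant times the $H^p(0,T)$ norm, uniformly in $T$. Functions with disjoint supports are orthogonal in $H^p$. Hence, for any family of disjoint windows, we have the equality in law

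$$
A(0,t)=A'(t)+\sum_j\left[a_{j1}\varphi(t-t_j)+ia_{j2}\varphi(t-t_j-\delta/2)\right].
$$

Here the $a_{jk}$ are independent centered real Gaussian variables, with a common positive variance independent of $T$. The field $A'$ is centered Gaussian and independent of them. By Anderson's inequality [16], every centered ball has at least as much probability for $A'$ as for $A(0,\cdot)$.

Call a window *good* if $\|A'\|_{L^1}\le r_0$ on it, with $r_0$ as in the next lemma.

**Lemma 4.** *There is an absolute constant $r_0\le1/2$ with the following property. If $\delta|\lambda|\le r_0$, the transfer matrix $J$ of a good window satisfies*

$$
\mathbb E_a\log|\operatorname{tr}(JU)|\ge\log\|U\|-C_\delta,\qquad
\mathbb E_a\log\|UJU'\|\ge\log\|U\|+\log\|U'\|-C_\delta
$$

*for all nonzero matrices $U,U'$. The average is over the two coefficients of that window.*

*Proof.* Let $\|U\|=1$. The function $f(a_1,a_2)=\operatorname{tr}(JU)$ is entire, and $|f|\le4\exp(|\operatorname{Im}a_1|+|\operatorname{Im}a_2|)$.

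When $\lambda=0$ and $A'=0$, we have $J=e^{ia_2\sigma_1}e^{ia_1\sigma_2}$. The four matrices obtained for $a\in\{i,\pi/2+i\}^2$ span all $2\times2$ matrices. For small $r_0$, Duhamel's formula therefore gives $|f|\ge c_0$ at one of these four points, with $c_0>0$ absolute.

Apply the Poisson inequality in each variable to the bounded function $fe^{ia_1+ia_2}/4$. It bounds the Poisson integral of the nonnegative function $\log(4/|f|)$ over $\mathbb R^2$ by $\log(4/c_0)+2$. The Gaussian density is at most a constant times this Poisson kernel, which proves the first inequality.

The second follows from the first applied to the rank-one matrix formed from the leading singular vectors of $U$ and $U'$. ∎

**Proposition 1.** *Under (S), $\mathbb E|\gamma_T(\lambda)-\gamma(\lambda)|\to0$ for every $\lambda\in\mathbb H$. Moreover, $\gamma$ has a positive lower bound on every compact subset of $\mathbb H$.*

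*Proof.* *Upper bound.* Divide the period into blocks of length $\ell$. Then

$$
T\gamma_T\le\log\|M\|\le\sum_j\log\|\Phi_j\|+\eta\ell .
$$

By (4), the sum is a Lipschitz function of $A\in L^2(0,T)$ with constant $e^{\eta\ell}\sqrt T$. The covariance operator has norm at most $2\pi\sup S$. The Gaussian Poincaré inequality [16] then bounds the variance of the sum by $O(T)$. Its mean is $TL_\ell/\ell+o(T)$. Letting $T\to\infty$ and then $\ell\to\infty$ gives

$$
\mathbb E(\gamma_T-\gamma)_+\to0,\qquad\limsup T^{-1}\mathbb E\log\|M\|\le\gamma .
$$

*Lower bound.* Take $\delta|\lambda|\le r_0$. Alternate windows with gaps of length $\ell$, the last gap absorbing the remainder. By Anderson's and Markov's inequalities, a window is bad with probability at most $C\delta$.

Build the product $M$ from right to left, leaving aside the first window. At a good window use the second inequality of Lemma 4. At a bad window, followed by a gap with matrix $P$, use (4):

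$$
\log\|PJU\|\ge\log\|P\|+\log\|U\|-\eta(2\ell+\delta).
$$

If the first window is good, apply to it the trace inequality of Lemma 4 and $e^{T\gamma_T}\ge|\operatorname{tr}M|/2$. If it is bad, use $\gamma_T\ge0$, which loses at most $\eta T$. Altogether,

$$
\liminf_{T\to\infty}\mathbb E\gamma_T\ge\frac{L_\ell-C_\delta}{\ell+\delta}-3C\delta\eta .
$$

Let $\ell\to\infty$ and then $\delta\to0$. This proves the convergence, and also $T^{-1}\mathbb E\log\|M\|\to\gamma$.

*Positivity.* Fix a compact set, and fix $\delta$ with $\delta|\lambda|\le r_0$ on it. Call a gap of length $\ell$ *quiet* if $\|A'\|_{L^1}\le r_0$ on the union of the gap and its two windows. Centered balls have positive probability for a centered Gaussian measure [16]. By Anderson's inequality and convergence in law, a gap is therefore quiet with probability at least some $p_\ell>0$, for all large $T$.

By (4), the matrix of a quiet gap has norm at least $e^{\eta\ell}/2$. Condition on $A'$ and apply Lemma 4 at every window adjacent to a quiet gap. All the other pieces of the product have norm at least 1. Thus $\mathbb E\log\|M\|$ is at least the expected number of quiet gaps times $\eta\ell-\log2-2C_\delta$.

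Choose $\ell$ so that this factor is at least 1 on the compact set. Then $\gamma\ge p_\ell/(\ell+\delta)$ there. ∎

## VI. Results and discussion

### A. The stationary kurtosis

**Theorem 1.** *Assume (S). Then $\kappa_\infty$, defined by (1) and (5), is finite and strictly larger than 2, and*

$$
\lim_{T\to\infty}\liminf_{Z\to\infty}\kappa(T,Z)=\lim_{T\to\infty}\limsup_{Z\to\infty}\kappa(T,Z)=\kappa_\infty .
$$

*The plateau is also self-averaging: $\mathbb E|Q^\pm-N^2\kappa_\infty|\to0$ as $T\to\infty$.*

We deduce this from a statement that involves no probability.

**Theorem 2.** *Consider periodic $H^1$ solutions of (2) with $\Gamma_n$ bounded, $N_n\to N>0$ and $\gamma_n\to\gamma$ in $L^1_{\rm loc}(\mathbb H)$. Suppose that the subharmonic function $\gamma$ has a positive lower bound on every compact subset of $\mathbb H$, and put $\rho=\Delta\gamma/2\pi$. Then the infimum (5) is attained, and*

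$$
Q_n^\pm\longrightarrow2N^2+\frac{32}3\int\gamma^3d\rho+\frac{16}\pi\mathcal E,\qquad0<\int\gamma^3d\rho<\infty .
$$

*Proof.* *Step 1: passage to the limit.* It suffices to prove convergence along a subsequence of any given subsequence. By Lemma 1(i), we may assume that $\nu_n\to\nu$ weak-* in $L^\infty$ on bounded sets.

Subharmonic functions that converge in $L^1_{\rm loc}$ have gradients that converge in $L^1_{\rm loc}$ [17, Theorem 3.2.13]. The uniform $L^2$ bound of Lemma 1(iii) extends this convergence up to the real axis. Since (7) is linear in $\nu$, it passes to the limit.

The limit pair therefore satisfies Lemma 1(i) and (iv), the two norm bounds of Lemma 3, and $\int_{\Sigma_R}\eta u\le CR^2$. Also $B_n(R)\to B(R)$. The first bound of Lemma 3 is uniform in $n$. It shows that $D_n$ converges to a limit $D$, and that $B(R)\to\pi D$.

*Step 2: regularity.* Lemma 1(iv) gives $\Delta(\gamma\nu)=2\operatorname{div}(\nu\nabla\gamma)$, and $\nu\nabla\gamma\in L^2_{\rm loc}$. Hence $\gamma\nu\in H^1_{\rm loc}$. Because $\gamma$ is locally bounded below, $w=\nu/\gamma$ also belongs to $H^1_{\rm loc}(\mathbb H)$. Put

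$$
e=\nabla w-\nabla^\perp\gamma .
$$

Then $F=\gamma^2e$ and $\operatorname{div}(\gamma^2e)=0$.

*Step 3: a sum of nonnegative terms.* Let $\zeta\ge0$ be smooth and compactly supported in $\mathbb H$. We have

$$
\zeta\gamma^2|e|^2=\zeta\gamma^2e\cdot\nabla w-e\cdot\nabla^\perp(\zeta\gamma^3/3)+\tfrac13\gamma^3e\cdot\nabla^\perp\zeta .
$$

Integrate the first term by parts, using $\operatorname{div}(\gamma^2e)=0$. For the second term, with $f=\zeta\gamma^3/3$,

$$
\int e\cdot\nabla^\perp f=-\int\nabla\gamma\cdot\nabla f=2\pi\int f\,d\rho .
$$

The last equality follows by replacing $\gamma$ in $f$ with its mollifications, which decrease to $\gamma$ pointwise and converge in $H^1_{\rm loc}$. We obtain

$$
\int\zeta\gamma^2|e|^2+\frac{2\pi}3\int\zeta\gamma^3d\rho=-\int\gamma^2e\cdot\left(w\nabla\zeta-\tfrac\gamma3\nabla^\perp\zeta\right). \tag{14}
$$

Take $\zeta=\chi_R\vartheta_\delta^2$, where $\vartheta_\delta(\eta)$ rises from 0 to 1 between $\delta$ and $2\delta$. On the support of $\chi_R$ we have $|\nu|+\gamma^2\le C_R\eta$. The right side of (14) is thus at most $C_R'\|\sqrt\zeta\,\gamma e\|_2$, uniformly in $\delta$. It follows that both terms on the left stay bounded as $\delta\to0$, and that the term containing $\vartheta_\delta'$ is $O(\sqrt\delta)$. So (14) holds for $\zeta=\chi_R$.

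For this choice, the right side equals

$$
B(R)-\int\gamma e\cdot\left(r\nabla\chi_R+\tfrac13\gamma v\nabla^\perp\chi_R\right).
$$

By the norm bounds of Lemma 3, the last integral is at most $C\|\sqrt{\chi_R}\,\gamma e\|_{L^2(\Sigma_R)}$ in absolute value. Since $B(R)$ is bounded, (14) first gives $\gamma e\in L^2(\mathbb H)$. The last integral then tends to zero, and

$$
\pi D=\int\gamma^2|e|^2+\frac{2\pi}3\int\gamma^3d\rho . \tag{15}
$$

*Step 4: minimality.* By Lemma 1(i), $w$ is admissible in (5). Let $w+f$ be another admissible function of finite energy. Then $|\gamma f|\le C\sqrt{\eta u}$, so $|\gamma f|\le C\eta$ and $\|\gamma f\|_{L^2(\Sigma_R)}=O(R)$.

Test $\operatorname{div}(\gamma^2e)=0$ with $f\chi_R\vartheta_\delta$, and let $\delta\to0$ and then $R\to\infty$. This gives $\int\gamma^2e\cdot\nabla f=0$. Thus $w$ is a minimizer and $\int\gamma^2|e|^2=\mathcal E$. Since $Q_n^\pm=2N_n^2+16D_n$, Eq. (15) is the stated formula.

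*Step 5: strict positivity.* As $\gamma>0$ everywhere, it is enough to show that $\rho\ne0$. Otherwise $\gamma$ is harmonic with $0<\gamma\le\eta$, so $\gamma=c\eta$. Then $v=(1-c)\eta-N\eta/2|\lambda|^2$, and $\|\eta v\|_{L^2(\Sigma_R)}$ is unbounded in $R$. This contradicts Step 1. ∎

*Proof of Theorem 1.* By Proposition 1 and dominated convergence, $\gamma_T\to\gamma$ in $L^1_{\rm loc}$ in probability, and $\gamma$ has the required lower bounds. Also $\langle|A|^2\rangle\to N$ in probability, and $\Gamma$ is tight. Theorem 2 therefore applies to $\gamma$ and gives $2<\kappa_\infty<\infty$.

Arguing by contradiction, Theorem 2 also shows the following. For $\Gamma$ below a fixed bound, $Q^\pm$ is arbitrarily close to $N^2\kappa_\infty$ once $(\langle|A|^2\rangle,\gamma_T)$ is close enough to $(N,\gamma)$. Hence $Q^\pm\to N^2\kappa_\infty$ in probability.

Lemma 3 with $R=2\sqrt\Gamma$, together with (7) and Lemma 1, gives $Q^\pm\lesssim1$. The moments of $\Gamma$ are bounded, so the convergence holds in mean.

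For fixed $T$, the conservation laws and the Gagliardo–Nirenberg inequality bound $\sup_z\langle|A|^4\rangle$ by a polynomial in $\Gamma$. Fatou's lemma then places the lower and upper limits of $Z^{-1}\int_0^Z\mathbb E\langle|A|^4\rangle dz$ between $\mathbb EQ^-$ and $\mathbb EQ^+$. ∎

### B. Comparison with experiments and earlier theories

Theorem 1 has two direct consequences for the quantities measured in such experiments.

First, let $P(I)$ be the distance-averaged probability that the normalized intensity exceeds $I$. Then

$$
2\int_0^\infty I\,[P(I)-e^{-I}]\,dI=\kappa(T,Z)-2 .
$$

For long records and long distances this is positive, so the exponential law underestimates the exceedance probability in this weighted sense.

Second, by energy conservation, the distance average of $\mathbb E\langle|A_t|^2\rangle$ exceeds its input value by $N^2(\kappa_\infty-2)$ in the same limit. The spectrum therefore always broadens.

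Both statements hold at every $\epsilon$, including the intermediate values used in [2]. The following comparisons are formal and play no part in the proofs.

* **Soliton gases.** The equation $\operatorname{div}(\gamma^2\nabla w)=0$ says that $\Delta\nu=2\pi w\rho$, or $\gamma w=\xi\eta-\int Gw\,d\rho$. This is the equation of state of a soliton gas with velocity $-4w$ [11], which is an input of [5]. In a dilute gas $\gamma\simeq\eta$, and each soliton contributes its own $\int|A|^4dt=32\eta^3/3$ to (1).

* **Condensates.** Suppose that $\gamma=\operatorname{Im}g$, where $g$ maps the complement of the spectrum conformally onto $\mathbb H$. Then $\gamma=0$ on the spectrum and $w=\operatorname{Re}g$ has zero energy. Both terms of (1) vanish, which accounts for the value 2 found in [5] for two different condensates.

* **Weak nonlinearity.** Use locally the white-noise exponent of [15], $\gamma=\eta\coth(\eta/d)-d$ with $d=\pi S(-2\xi)$, and take $e=(1-\gamma_\eta,0)$. Equation (1) gives $\kappa_\infty-2\simeq(8\pi^2/3N^2)\int S^3d\omega$. For a spectrum of Gaussian shape, with $\Delta\omega$ its standard deviation, this is $2\pi\epsilon/3\sqrt3$, in agreement with [3].

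## VII. Conclusions

The experiments of [2] found a common excess of kurtosis in water and in light for two sea states. We have shown that, within the NLSE, this excess occurs for every Gaussian input satisfying (S), and we have expressed its long-distance value through the input alone. The randomness of the input makes the Lyapunov exponent positive on the Zakharov–Shabat spectrum, and identity (15) turns this positivity into $\kappa_\infty>2$.

The result has the following limits.

* It concerns averages over distance, with $Z\to\infty$ taken before $T\to\infty$. It gives neither the rate of approach to the plateau nor the shape of the far tail.
* The JONSWAP spectrum with no floor at all is not covered by Theorem 1, nor are the fixed Fourier amplitudes programmed into a wave-maker. Theorem 2 applies to both if the conclusions of Proposition 1 can be proved for them.
* We have not evaluated (1) numerically for the spectra of [2].
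* Effects beyond the NLSE, such as wave breaking and directional spreading, are not included.
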